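\documentclass[aps,twocolumn,secnumarabic,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\EN}{E_{\mathcal N}}
\newcommand{\nB}{n_{\rm B}}
\newcommand{\bs}{\bm{\sigma}}

\begin{document}
\title{The limit of stimulated entanglement in an expanding toroidal Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An expanding ring-shaped Bose-Einstein condensate (BEC) creates pairs of counter-propagating phonons. Their entanglement can be increased by seeding the process with an unentangled nonclassical state. We find the best seed in the presence of thermal noise and losses. For Gaussian seeds we obtain the optimum in closed form, for every temperature and squeezing budget. We then allow any separable state, Gaussian or not, carrying the same thermal fluctuations. At all temperatures where the unseeded pairs are separable, the supremum of the logarithmic negativity is $\max\{0,\log_2[\tanh(2z)/(1-\eta)]\}$, where $\sinh^2z$ is the number of spontaneously created pairs and $\eta$ is the detection efficiency. Hence no seed raises the critical temperature if $\eta\le1-\tanh2z$, while for larger $\eta$ entanglement is attainable at any temperature. At zero temperature, number states can outperform all Gaussian seeds by an arbitrarily large factor. Two density variances suffice to measure the optimal Gaussian entanglement.
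\end{abstract}

\maketitle

\section{Introduction}

Parker showed in the 1960s that cosmic expansion excites a quantum field out of its vacuum~\cite{Parker}. The quanta appear in pairs of opposite momenta, and the members of each pair are entangled. A classical wave can be amplified by the same expansion, so it is the entanglement that identifies the process as quantum.

Unruh's analogy between sound in fluids and fields in curved spacetime~\cite{Unruh} brought this physics within reach of the laboratory. One realization is a toroidal BEC of growing radius~\cite{Eckel,Banik}, whose phonon production was computed in Ref.~\cite{BVS}. Bhardwaj, Agullo, Kranas, Wilson and Sheehy~\cite{BAKWS} quantified the entanglement of these phonons. They found that it disappears above a temperature $T_v$ and is reduced by losses. Adapting an idea of Agullo, Brady and Kranas~\cite{ABK,BAK}, they also showed that squeezing one of the two modes before the expansion can restore it. They left the squeezing of both modes for future study.

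Several later works bear on this problem. Expansion histories were optimized for thermal initial states in Ref.~\cite{ADP}. Del R\'io and Kranas~\cite{dRK} evaluated seeds with both modes squeezed in an optical analog. For two masses coupled by a beam-splitter interaction, Miki, Li and Chen~\cite{MLC} found that squeezed and number-state inputs amplify entanglement but do not lower the noise threshold for producing it. State-independent sufficient conditions for a noisy bilinear interaction to preserve separability are given in Ref.~\cite{LMC}, which extends Ref.~\cite{KT}. To our knowledge, the largest entanglement that a seed can extract from lossy pair creation has not been determined, even among Gaussian seeds. The restriction to Gaussian seeds is not innocent, since non-Gaussian entanglement can be more robust to noise~\cite{SIS}.

The subject of this article is that optimum. In Sec.~\ref{sec:pairs} we recall how the ring creates pairs. In Sec.~\ref{sec:ent} we first solve the problem for Gaussian seeds. We then prove that for $T\ge T_v$ no non-Gaussian seed exceeds the Gaussian supremum, and that at $T=0$ some do. The upper bound uses the transposition method of Holevo and Werner~\cite{HW}, in its bipartite form~\cite{BDWW}. What is new is its exact optimization for this process, and the fact that simple seeds saturate it. Section~\ref{sec:protocol} describes a measurement adapted to the optimal seed, and Sec.~\ref{sec:concl} concludes. Appendix~\ref{app:tools} collects standard tools, and Appendices~\ref{app:gauss}--\ref{app:fock} contain the proofs.

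\section{Particle Creation in a Toroidal BEC}\label{sec:pairs}

In a thin ring of radius $R(t)$, the phase perturbation with angular dependence $e^{in\theta}$ obeys~\cite{BVS,BAKWS}
\be
\ddot\chi_n+(1+\gamma)\frac{\dot R}{R}\dot\chi_n+\frac{n^2c^2}{R^2}\chi_n=0 ,
\ee
where $c$ is the speed of sound and $\gamma$ accounts for quantum pressure. If $R$ is constant at early and late times, the phonon operators in the two regions are related by
\be\label{bog}
\hat a^{\rm(out)}_{\pm n}=\alpha_n\hat a^{\rm(in)}_{\pm n}+\beta_n^*\hat a^{{\rm(in)}\dagger}_{\mp n},
\ee
with $|\alpha_n|^2-|\beta_n|^2=1$. Our analysis uses only Eq.~\eqref{bog}, so it holds for every expansion history.

We fix a pair of modes, call them $A=n$ and $B=-n$, and assume $\beta_n\ne0$. Define $z>0$ by $\sinh z=|\beta_n|$, and write
\begin{align}
C_z&=\cosh2z=|\alpha_n|^2+|\beta_n|^2,\nonumber\\
S_z&=\sinh2z=2|\alpha_n\beta_n| .
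\end{align}
We multiply both in operators by $e^{i\arg(\alpha_n\beta_n)/2}$ and absorb the remaining common phase into the out operators. The coefficients in Eq.~\eqref{bog} then become $\cosh z$ and $\sinh z$. These phase changes do not affect entanglement.

The quadratures $\hat{\bf r}=(\hat x_A,\hat p_A,\hat x_B,\hat p_B)^\top$, with $\hat a=(\hat x+i\hat p)/\sqrt2$, now evolve with the matrix
\be
{\bf S}=e^{z{\bf K}},\qquad
{\bf K}=\begin{pmatrix}0&{\bf Z}\\{\bf Z}&0\end{pmatrix}.
\ee
Here and below, ${\bf Z}$ and ${\bf X}$ are the real Pauli matrices.

\section{Entanglement}\label{sec:ent}

We measure entanglement by the logarithmic negativity $\EN=\log_2\|\hat\rho^\Gamma\|_1$, where $\Gamma$ denotes transposition of $B$~\cite{VW}. For a two-mode Gaussian state,
\be
\EN=\max(0,-\log_2\tilde\nu),
\ee
where $\tilde\nu$ is the smaller symplectic eigenvalue of the partially transposed covariance matrix. The vacuum has covariance matrix $\bs=\mathbb I$.

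\subsection{Thermal noise and losses}

After the expansion, both modes pass through an attenuator of efficiency $0<\eta<1$,
\be\label{loss}
\bs\to\eta\,\bs+y\,\mathbb I,\qquad y\ge1-\eta .
\ee
The model of Ref.~\cite{BAKWS} is pure loss, $y=1-\eta$. Larger values of $y$ describe added readout noise.

Let $\nB$ be the initial thermal occupation of each mode at temperature $T$, and set
\be
g=\eta(1+2\nB).
\ee
Without a seed, the final state has
\be\label{nu0}
\tilde\nu=\nu_0\equiv y+g\,e^{-2z}.
\ee
For pure loss it is entangled precisely when $T<T_v$, where $T_v$ is the threshold of Ref.~\cite{BAKWS}:
\be\label{Tv}
T\ge T_v\quad\Longleftrightarrow\quad1+2\nB\ge e^{2z}.
\ee

\subsection{Optimal Gaussian seeds}\label{sec:gauss}

Squeezing each thermal mode separately gives the covariance matrix $(1+2\nB){\bf G}$, where ${\bf G}={\bf G}_A\oplus{\bf G}_B$ and
\be\label{G}
{\bf G}_j=C_j\,\mathbb I+S_j({\bf Z}\cos\phi_j+{\bf X}\sin\phi_j).
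\ee
Here $C_j=\cosh2r_j$ and $S_j=\sinh2r_j$, with $r_j\ge0$. The seed of Ref.~\cite{BAKWS} has $r_B=0$. We also allow displacements and classical correlations. A Gaussian seed is thus any Gaussian state with $\bs^{\rm(in)}\ge(1+2\nB){\bf G}$ for some ${\bf G}$.

Consider the \emph{balanced seed}, which has $\bs^{\rm(in)}=(1+2\nB){\bf G}$ and
\be\label{balanced}
r_A=r_B=r,\qquad\phi_A+\phi_B=\pi .
\ee
In terms of the original in operators, the phase condition says that $(\alpha_n\beta_n)^2\langle\hat a_n^2\rangle\langle\hat a_{-n}^2\rangle$ is negative. Appendix~\ref{app:gauss} shows that this seed gives $\tilde\nu=\nu_r$, where
\begin{align}
\nu_r&=y\coth2z+\sqrt{w^2+g^2-y^2/S_z^2}-w,\nonumber\\
w&=gS_z\cosh2r+y\coth2z .\label{nur}
\end{align}
At $r=0$ this reduces to Eq.~\eqref{nu0}. The same Appendix proves the following.

\emph{Result 1. Among all Gaussian seeds with $r_A+r_B\le2r$, the minimum of $\tilde\nu$ is}
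\be\label{result1}
\min\tilde\nu=\begin{cases}\nu_0,& gS_z\le y,\\ \nu_r,& gS_z>y.\end{cases}
\ee

In the first case no Gaussian seed improves on the thermal state, however large the budget. In the second case the whole budget should be used and divided equally. The result is unchanged if the budget is instead the mean phonon number of the balanced seed.

For $gS_z>y$, Eq.~\eqref{nur} decreases strictly with $r$. For either sign of $gS_z-y$,
\be\label{limit}
\lim_{r\to\infty}\nu_r=y\coth2z ,
\ee
which does not depend on temperature. If $y<\tanh2z$, the balanced seed yields entanglement exactly when
\be\label{cost}
\cosh2r>\frac{g^2+y^2-1}{2g\,(S_z-yC_z)} .
\ee
The required $r$ grows only as $\frac12\ln T$ at high temperature.

Squeezing a single mode is qualitatively weaker. For any $y>0$, there is a finite temperature above which the seed with $r_B=0$ gives a separable state for \emph{every} $r_A$ (Appendix~\ref{app:gauss}).

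As an example, take $|\beta_n|^2=1/8$, so that $C_z=5/4$ and $S_z=3/4$. The threshold $T_v$ corresponds to $\nB=1/2$. Let $\nB=2$, with pure loss and $\eta=0.8$. The one-mode seed then gives $\EN=0$ for all $r_A$. The balanced seed gives $\EN>0$ once $\cosh2r>3.76$, that is, for $r\gtrsim1$, and it approaches $\EN=\log_23$.

\subsection{Arbitrary seeds}\label{sec:all}

To compare general seeds at a given temperature, we must say how thermal noise enters them. Otherwise one could simply choose the vacuum. We assume that the thermal fluctuations are superposed on the engineered state as Gaussian random displacements, which may themselves be squeezed. In terms of characteristic functions $\chi(\bm\xi)={\rm Tr}\,\hat\rho\,e^{i\bm\xi^\top\hat{\bf r}}$, a \emph{seed at temperature $T$} is a state
\be\label{seed}
\chi^{\rm(in)}(\bm\xi)=\chi_0(\bm\xi)\,e^{-\nB\bm\xi^\top{\bf G}\bm\xi/2},
\ee
or a mixture of such states. Here ${\bf G}$ is any matrix of the form~\eqref{G}, and $\chi_0$ describes \emph{any} separable state $\hat\rho_0$. We impose no bound on its energy.

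This class contains all the seeds of Sec.~\ref{sec:gauss}. It also contains thermally blurred number states and cat states. At $T=0$ it contains every separable state.

We may further give each side an ideal \emph{memory}. These are extra modes $A'$ and $B'$ that take no part in the expansion and suffer no noise. The state $\hat\rho_0$ must then be separable across $AA'|BB'$, and $\EN$ refers to this partition.

Define
\be\label{dpm}
d_\pm=\frac{|1-\eta e^{\pm2z}|}{y+2\eta\nB e^{\pm2z}}
\ee
and
\be\label{Lambda}
\Lambda=\max\Big\{1,\ \frac{\tanh2z}{y},\ d_+,\ d_-,\ d_+d_-\Big\}.
\ee
Appendix~\ref{app:all} proves our main result.

\emph{Result 2. (a) At any temperature, every seed satisfies $\EN\le\log_2\Lambda$, with or without memories.}

\emph{(b) With one memory mode on each side, the supremum of $\EN$ equals $\log_2\Lambda$.}

\emph{(c) For $T\ge T_v$, the supremum over all seeds, with or without memories, is}
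\be\label{main}
\sup\EN=\max\Big\{0,\ \log_2\frac{2|\alpha_n\beta_n|}{y\,(|\alpha_n|^2+|\beta_n|^2)}\Big\}.
\ee
\emph{It is approached by the balanced seed as $r\to\infty$.}

Part (c) covers the entire range of temperatures in which, for pure loss, a seed is needed to obtain entanglement. In this range neither non-Gaussianity nor memories can raise the limit.

For pure loss, Eq.~\eqref{main} singles out the efficiency
\be\label{etac}
\eta_c=1-\tanh2z=\frac{(|\alpha_n|-|\beta_n|)^2}{|\alpha_n|^2+|\beta_n|^2}.
\ee
Let $T_v^{\rm opt}$ be the supremum of the temperatures at which some seed gives $\EN>0$. Equations~\eqref{nu0} and~\eqref{main} imply
\be\label{jump}
T_v^{\rm opt}=\begin{cases}T_v,&\eta\le\eta_c,\\ \infty,&\eta>\eta_c.\end{cases}
\ee
Thus \emph{the optimized critical temperature jumps from its unseeded value to infinity at $\eta_c$}. When pair creation is weak, $1-\eta_c\simeq2|\beta_n|$. Seeding can then overcome the thermal threshold only if the lost fraction is below about $2|\beta_n|$. In the example above, $\eta_c=0.4$.

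The result extends to any finite set of pairs $(n,-n)$. Suppose the seed may be entangled among the modes with $n>0$, and among those with $n<0$, but is separable between the two directions. The total $\EN$ between the two directions is then at most $\sum_n\log_2\Lambda_n$. If $T\ge T_v(n)$ for each pair, independent balanced seeds approach this sum.

\subsection{Number states at zero temperature}\label{sec:fock}

Gaussian seeds need not be optimal below $T_v$. Take $T=0$ and pure loss, and let $z\to0$ at fixed $\eta$. By Result~1, the best Gaussian seed is the vacuum, which gives
\be
\EN^{\rm G}=\frac{2\eta z}{\ln2}+O(z^2).
\ee
Now start with $k$ phonons in each mode and no memories. Appendix~\ref{app:fock} proves the following.

\emph{Result 3. The seed $|k,k\rangle$ satisfies}
\be\label{fock}
\liminf_{z\to0}\frac{\EN}{\EN^{\rm G}}\ge(k+1)\,\eta^{2k}.
\ee
\emph{For a suitable $k$ the right side is at least $1/[2e(1-\eta)]$. For the best of all seeds, the limit superior of the same ratio is at most $1/(1-\eta)$.}

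One phonon per mode therefore beats every Gaussian seed when $\eta>1/\sqrt2$ and $z$ is small enough. The advantage of number states is unbounded as $\eta\to1$, and it is within a factor $2e$ of the largest possible advantage. The optimality of Gaussian seeds in Result~2(c) thus depends on the presence of thermal noise.

\section{A protocol to measure entanglement}\label{sec:protocol}

The interferometric protocol of Ref.~\cite{BAKWS} assumes a rotationally invariant state, and squeezed seeds break this symmetry. For the balanced seed, density images are enough. Density fluctuations at different hold times have been used for invariant states in Refs.~\cite{RMP,ADP}, and we adapt that idea here.

Choose $\phi_A=\phi_B=\pi/2$, and introduce the standing waves $\hat x_\pm=(\hat x_A\pm\hat x_B)/\sqrt2$ and $\hat p_\pm=(\hat p_A\pm\hat p_B)/\sqrt2$. In the final state they are uncorrelated, with covariance matrices
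\be\label{spm}
\bs_\pm=y\,\mathbb I+g\begin{pmatrix}e^{\pm2z}\cosh2r&\sinh2r\\ \sinh2r&e^{\mp2z}\cosh2r\end{pmatrix}.
\ee
For $0\le\vartheta<\pi/4$, define
\begin{align}
\hat q_+&=\hat p_+\cos\vartheta-\hat x_+\sin\vartheta,\nonumber\\
\hat q_-&=\hat x_-\cos\vartheta-\hat p_-\sin\vartheta,\\
W&=\frac{{\rm Var}\,\hat q_++{\rm Var}\,\hat q_-}{\cos2\vartheta}.
\end{align}
The parts of $\hat q_+$ and $\hat q_-$ that act on $A$ have a commutator of modulus $\frac12\cos2\vartheta$, and the same is true for $B$. The standard variance criterion~\cite{Duan,GMVT} then gives $W\ge1$ for every separable state. Observing $W<1$ certifies entanglement without assuming Gaussianity.

Equation~\eqref{spm} yields
\be
W=\frac{y+gC_z\cosh2r-g\sinh2r\sin2\vartheta}{\cos2\vartheta}-gS_z\cosh2r .
\ee
The minimum over $\vartheta$ occurs at
\be
\sin2\vartheta=\frac{g\sinh2r}{y+gC_z\cosh2r},
\ee
and its value is $W=\nu_r$. Whenever the balanced seed produces entanglement, this witness therefore detects it, and $\EN=-\log_2W$.

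It remains to relate $\hat q_\pm$ to the density. After the expansion, the pair contributes to the density perturbation a term proportional to
\begin{multline}
(\hat p_+\cos\omega t-\hat x_+\sin\omega t)\cos n\theta\\
+(\hat x_-\cos\omega t+\hat p_-\sin\omega t)\sin n\theta .
\end{multline}
Here $\omega$ is the final phonon frequency, and the origin of $t$ absorbs the phase of the out operators. The cosine component at $\omega t=\vartheta$ is $\hat q_+$, and the sine component at $\omega t=-\vartheta$ is $\hat q_-$. Both times may be shifted by multiples of $\pi/\omega$.

Two sets of images thus determine $W$. This requires a calibrated density response and negligible damping between the two hold times. The orientation and timing of the seed must also be reproducible from shot to shot.

\section{Concluding Remarks}\label{sec:concl}

We have determined how far seeding can increase the entanglement created by an expanding ring. Among Gaussian seeds, the best choice is either no squeezing or equal squeezing of both modes with a definite phase sum. For $T\ge T_v$, equal squeezing also approaches the supremum over all non-Gaussian seeds. That supremum depends only on $|\beta_n|$ and the readout noise. Since the derivation uses only Eq.~\eqref{bog}, it applies to other homogeneous analogs of pair creation as well.

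The results have some limits. The thermal fluctuations of non-Gaussian seeds are modeled by Eq.~\eqref{seed}. As in Ref.~\cite{BAKWS}, the evolution is linear and losses act after the expansion. Linearity will fail for very large $r$, so Eqs.~\eqref{nur} and~\eqref{cost} are the practical design formulas. For a non-Gaussian state, $\EN=0$ excludes distillable entanglement but does not by itself imply separability.

Below $T_v$ and without memories, we have bounded the optimum over non-Gaussian seeds but have not found its exact value. This question remains open, as does the preparation of the balanced seed in a toroidal trap.

\appendix

\section{Gaussian states and positivity conditions}\label{app:tools}

We use the following standard facts~\cite{Serafini,VW}. The covariance matrix is $\sigma_{ij}=\langle\{\Delta\hat r_i,\Delta\hat r_j\}\rangle$. The symplectic form is $\bm\Omega=\bm\varepsilon\oplus\bm\varepsilon$, with $\bm\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Partial transposition acts as $\chi(\bm\xi)\to\chi(\bm\Theta\bm\xi)$, where $\bm\Theta={\rm diag}(1,1,1,-1)$. For a Gaussian state,
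\be
\|\hat\rho^\Gamma\|_1=\prod_j\max(1,1/\tilde\nu_j),
\ee
where $\tilde\nu_j$ are the symplectic eigenvalues of $\bm\Theta\bs\bm\Theta$.

Put ${\bf J}=i\bm\Theta\bm\Omega\bm\Theta$. For $\nu\ge0$,
\be\label{lmi}
\tilde\nu\ge\nu\quad\Longleftrightarrow\quad\bs+\nu{\bf J}\ge0 .
\ee
In particular, adding a positive matrix to $\bs$ cannot decrease $\tilde\nu$.

For two modes, the two values of $\tilde\nu_j$ are the positive roots of
\be\label{F}
F(\nu)=\nu^4-\tilde\Delta\,\nu^2+\det\bs .
\ee
Here $\tilde\Delta=\det\bs_A+\det\bs_B-2\det\bs_{AB}$ is formed from the $2\times2$ blocks of $\bs$. A two-mode Gaussian state is separable if and only if $\tilde\nu\ge1$~\cite{Simon}. Every separable two-mode Gaussian state satisfies $\bs\ge{\bf G}$ for some ${\bf G}$~\cite{WW}.

Two further observations will be used in both main proofs. First, ${\bf G}_j\pm i\bm\varepsilon\ge0$, so ${\bf G}\ge-\lambda{\bf J}$ whenever $|\lambda|\le1$. Second, ${\bf K}$ and ${\bf J}$ commute and square to $\mathbb I$, and ${\bf K}$, ${\bf J}$ and ${\bf KJ}$ are traceless. Each of the four joint eigenvalues $(\pm1,\pm1)$ therefore occurs once. It follows that
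\be\label{SGS}
{\bf SJS}=e^{2z{\bf K}}{\bf J},\qquad{\bf SGS}\ge-\lambda\,e^{2z{\bf K}}{\bf J}.
\ee
It also follows that the matrix
\be
{\bf H}(\nu,L)=y\,\mathbb I+(\nu-Le^{2z{\bf K}}){\bf J}
\ee
satisfies
\be\label{H}
{\bf H}(\nu,L)\ge0\quad\Longleftrightarrow\quad|\nu-Le^{\pm2z}|\le y ,
\ee
where both signs are required.

\section{The Gaussian optimum}\label{app:gauss}

By Eq.~\eqref{lmi}, it suffices to consider $\bs^{\rm(in)}=(1+2\nB){\bf G}$. The final covariance matrix is then
\be\label{out}
\bs=g\,{\bf SGS}+y\,\mathbb I .
\ee

\subsection{Invariants}

Define
\begin{align}
P_j&=g^2+y^2+2gyC_zC_j,\nonumber\\
Q&=S_AS_B\cos(\phi_A+\phi_B).
\end{align}
Since $\det{\bf S}=1$, we have $\det\bs=\det(g{\bf G}+y{\bf S}^{-2})$. The latter matrix has diagonal blocks ${\bf M}_j=g{\bf G}_j+yC_z\mathbb I$ and off-diagonal blocks $-yS_z{\bf Z}$. Its determinant is
\be
\det{\bf M}_A\det{\bf M}_B+y^4S_z^4-y^2S_z^2\,{\rm Tr}({\bf M}_A{\bf Z}{\bf M}_B{\bf Z}).
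\ee
Here $\det{\bf M}_j=P_j+y^2S_z^2$, and the trace equals $2(gC_A+yC_z)(gC_B+yC_z)+2g^2Q$. Hence
\be\label{det}
\det\bs=P_AP_B-2g^2y^2S_z^2\,(C_AC_B+Q-1).
\ee

The blocks of Eq.~\eqref{out} are
\begin{align}
\bs_A&=g({\bf G}_A\cosh^2z+{\bf ZG}_B{\bf Z}\sinh^2z)+y\,\mathbb I,\nonumber\\
\bs_{AB}&=\tfrac12gS_z({\bf G}_A+{\bf ZG}_B{\bf Z}){\bf Z},
\end{align}
and $\bs_B$ follows by exchanging $A$ and $B$. For real $a$ and $b$,
\be
\det(a{\bf G}_A+b{\bf ZG}_B{\bf Z})=a^2+b^2+2ab(C_AC_B-Q).
\ee
This gives
\be\label{Delta}
\tilde\Delta=P_A+P_B+2g^2S_z^2(1+C_AC_B-Q).
\ee
Substituting into Eq.~\eqref{F}, we obtain
\begin{multline}\label{Ffull}
F(\nu)=(P_A-\nu^2)(P_B-\nu^2)\\
-2g^2S_z^2\big[(\nu^2+y^2)C_AC_B+(\nu^2-y^2)(1-Q)\big].
\end{multline}

For $\nu\ge y$, this expression is smallest at $Q=-S_AS_B$, that is, at $\phi_A+\phi_B=\pi$. Call its value there $F_*(\nu)$. Introduce
\begin{align}
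u&=\cosh(r_A+r_B),&v&=\cosh(r_A-r_B),\nonumber\\
h&=g^2+y^2-\nu^2,&\kappa&=2gyC_z .
\end{align}
Using $C_A+C_B=2uv$, $C_AC_B=u^2+v^2-1$ and $S_AS_B=u^2-v^2$, we find
\begin{multline}\label{Fstar}
F_*(\nu)=(h+\kappa u)^2-4g^2S_z^2\nu^2u^2\\
+2h\kappa u(v-1)+4g^2y^2(v^2-1).
\end{multline}

The balanced seed has $v=1$ and $u=\cosh2r$. The smaller positive root of $F_*$ then solves $h+\kappa u=2gS_z\nu u$. The solution is
\be
\nu_r=\sqrt{g^2+y^2+2gyC_zu+g^2S_z^2u^2}-gS_zu ,
\ee
which is Eq.~\eqref{nur}. Both values in Eq.~\eqref{result1} are thus attained. It remains to show that they are lower bounds.

\subsection{The case $gS_z\le y$}

Equation~\eqref{SGS} with $\lambda=1$ gives $\bs+\nu_0{\bf J}\ge{\bf H}(\nu_0,g)$. Moreover,
\be
\nu_0-ge^{-2z}=y,\qquad\nu_0-ge^{2z}=y-2gS_z .
\ee
Both numbers lie in $[-y,y]$. Equations~\eqref{H} and~\eqref{lmi} give $\tilde\nu\ge\nu_0$ for every ${\bf G}$.

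\subsection{The case $gS_z>y$}

Set $\nu=\nu_r$. Equation~\eqref{nur} shows that $y\coth2z<\nu\le\nu_0$. In particular $\nu>y$, so $F(\nu)\ge F_*(\nu)$. Also,
\be
h\ge g^2+y^2-\nu_0^2=2ge^{-2z}(gS_z-y)>0 .
\ee
The second line of Eq.~\eqref{Fstar} is therefore nonnegative, and
\be
F(\nu)\ge\big[h-2gu(\nu S_z-yC_z)\big]\big[h+\kappa u+2gS_z\nu u\big].
\ee
The second factor is positive. The first decreases with $u$ and vanishes at $u=\cosh2r$. Hence $F(\nu)\ge0$ whenever $r_A+r_B\le2r$.

Finally, $\nu^2<g^2+y^2\le\tilde\Delta/2$, so $\nu$ lies below the larger root of $F$. Together with $F(\nu)\ge0$, this implies $\nu\le\tilde\nu$ and proves Result~1.

The mean phonon number of a seed is at least $(1+2\nB)uv-1$. Bounding it by that of the balanced seed forces $u\le\cosh2r$, so the proof also covers a budget on the phonon number.

\subsection{Squeezing only one mode}

For $r_B=0$ we have $C_B=1$ and $Q=0$. Then $F(1)$ is an affine function of $C_A$, with slope
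\be
2gyC_z(P_B-1)-2g^2S_z^2(1+y^2)
\ee
and intercept
\be
(g^2+y^2-1)(P_B-1)-2g^2S_z^2(1-y^2).
\ee
Since $P_B\ge g^2$ and $y>0$, both are positive for large $g$. In that regime we also have $\tilde\Delta/2>1$. Hence $\tilde\nu>1$ for every $r_A$. In the example of Sec.~\ref{sec:gauss}, the slope is $15.36$ and the intercept is about $239$.

\section{The bound for arbitrary seeds}\label{app:all}

\subsection{A trace-norm estimate}

The following estimate is the argument of Ref.~\cite{HW}, written in the form that we need.

\emph{Let $\chi$ be the characteristic function of any state. Let ${\bf M}$ be a real matrix, ${\bf N}$ a real positive definite matrix, and $\bm\Delta=\bm\Omega-{\bf M}\bm\Omega{\bf M}^\top$. Write the eigenvalues of $i{\bf N}^{-1}\bm\Delta$ as $\pm d_j$, with $d_j\ge0$. Then}
\be\label{map}
\chi({\bf M}^\top\bm\xi)\,e^{-\bm\xi^\top{\bf N}\bm\xi/4}
\ee
\emph{is the characteristic function of an operator whose trace norm is at most $\prod_j\max(1,d_j)$. The same holds in the presence of extra modes on which the map acts trivially.}

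For a real antisymmetric matrix ${\bf A}$, call a function $\varphi$ \emph{${\bf A}$-positive} if the matrix
\be
\varphi(\bm\xi_a-\bm\xi_b)\,e^{i\bm\xi_a^\top{\bf A}\bm\xi_b/2}
\ee
is positive semidefinite for every finite set of points $\bm\xi_a$. The quantum Bochner theorem~\cite{Holevo} states that the characteristic functions of states are exactly the continuous $\bm\Omega$-positive functions with $\varphi(0)=1$. By the Schur product theorem, the product of an ${\bf A}$-positive and a ${\bf B}$-positive function is $({\bf A}+{\bf B})$-positive.

Choose linear coordinates $\bm\zeta_j\in\mathbb R^2$ in which the form ${\bf N}$ is the identity and the form $\bm\Delta$ is $\bigoplus_jd_j\bm\varepsilon$. The Gaussian factor in Eq.~\eqref{map} becomes $\prod_je^{-|\bm\zeta_j|^2/4}$.

If $0<d_j\le1$, the $j$th factor is the characteristic function of a thermal state of covariance $\mathbb I/d_j$, evaluated at $\sqrt{d_j}\,\bm\zeta_j$. It is therefore $d_j\bm\varepsilon$-positive. For $d_j=0$ the same conclusion follows from the classical Bochner theorem.

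If $d_j>1$, let $\varphi_k(\bm\zeta)=e^{-|\bm\zeta|^2/4}L_k(|\bm\zeta|^2/2)$ be the characteristic function of the number state $|k\rangle$. The generating function of the Laguerre polynomials gives
\be
e^{-|\bm\zeta_j|^2/4}=\sum_{k\ge0}(1-q)q^k\,\varphi_k(\sqrt{d_j}\,\bm\zeta_j),
\ee
where $q=(1-d_j)/(1+d_j)$. Each function in the sum is $d_j\bm\varepsilon$-positive. The absolute values of the coefficients add up to $(1-q)/(1+q)=d_j$.

The Gaussian factor is thus a real linear combination of normalized $\bm\Delta$-positive functions, with total absolute weight $\prod_j\max(1,d_j)$. The function $\chi({\bf M}^\top\bm\xi)$ is ${\bf M}\bm\Omega{\bf M}^\top$-positive. Its product with each of these functions is therefore $\bm\Omega$-positive, and so describes a state. The triangle inequality completes the proof.

With extra modes, we extend ${\bf M}$ by the identity and ${\bf N}$ by zero. Then $\bm\Delta$ is extended by zero, and the proof is unchanged.

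\subsection{Proof of Result 2(a)}

The trace norm is convex, so it suffices to treat a single seed~\eqref{seed}. The final state has
\be
\chi^{\rm(out)}(\bm\xi)=\chi_0(\sqrt\eta\,{\bf S}\bm\xi)\,e^{-\bm\xi^\top{\bf Y}\bm\xi/4},
\ee
where
\be
{\bf Y}=y\,\mathbb I+f\,{\bf SGS},\qquad f=2\eta\nB .
\ee
Since $\hat\rho_0$ is separable, $\hat\rho_0^\Gamma$ is a state. The partial transpose of the final state is obtained from $\hat\rho_0^\Gamma$ by the map~\eqref{map}, with ${\bf M}=\sqrt\eta\,\bm\Theta{\bf S}\bm\Theta$ and ${\bf N}=\bm\Theta{\bf Y}\bm\Theta$.

By Eq.~\eqref{SGS}, $i\bm\Delta=\bm\Theta{\bf D}\bm\Theta$, where
\be
{\bf D}=(\mathbb I-\eta e^{2z{\bf K}}){\bf J}.
\ee
Let $\pm d_1$ and $\pm d_2$ be the eigenvalues of ${\bf Y}^{-1}{\bf D}$, with $d_1\ge d_2\ge0$. The estimate above gives
\be\label{three}
\|\hat\rho^\Gamma\|_1\le\max(1,d_1,d_1d_2).
\ee
We now bound $d_1$ and $d_1d_2$ uniformly in ${\bf G}$.

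For $\nu>0$, the inequality $d_1\le1/\nu$ is equivalent to ${\bf Y}+\nu{\bf D}\ge0$. Equation~\eqref{SGS} gives
\be
{\bf Y}+\nu{\bf D}\ge{\bf H}(\nu,\eta\nu+\lambda f),\qquad|\lambda|\le1 .
\ee
By Eq.~\eqref{H}, it is enough to find a number $L$ in all three intervals
\begin{align}
I_\pm&=e^{\mp2z}\,[\nu-y,\ \nu+y],\nonumber\\
I_0&=[\eta\nu-f,\ \eta\nu+f].
\end{align}
Three intervals on a line have a common point as soon as they intersect in pairs. Comparing centers and half-widths, $I_+$ meets $I_-$ if and only if $\nu\le y\coth2z$. Likewise, $I_\pm$ meets $I_0$ if and only if $\nu d_\pm\le1$. Therefore
\be\label{d1}
d_1\le\max\Big\{\frac{\tanh2z}{y},\ d_+,\ d_-\Big\}.
\ee

Next, $(d_1d_2)^2=\det{\bf D}/\det{\bf Y}$, and
\be
\det{\bf D}=(1-\eta e^{2z})^2(1-\eta e^{-2z})^2 .
\ee
The determinant of ${\bf Y}$ is Eq.~\eqref{det} with $g$ replaced by $f$. Since $Q\le S_AS_B\le C_AC_B-1$,
\begin{multline}
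\det{\bf Y}\ge(f^2+y^2)^2+4f^2y^2(C_AC_B+S_z^2)\\
+2fyC_z(f^2+y^2)(C_A+C_B).
\end{multline}
The right side is smallest at $C_A=C_B=1$. There it equals $(y+fe^{2z})^2(y+fe^{-2z})^2$. Thus
\be\label{d1d2}
d_1d_2\le d_+d_- .
\ee
Equations~\eqref{three}, \eqref{d1} and~\eqref{d1d2} give $\|\hat\rho^\Gamma\|_1\le\Lambda$.

For several pairs of modes, ${\bf Y}$ and ${\bf D}$ are direct sums over the pairs. The same estimate then gives the bound $\prod_n\Lambda_n$.

\subsection{Proof of Result 2(b)}

Write
\be
\Lambda=\max\Big\{\frac{\tanh2z}{y},\ \max(1,d_+)\max(1,d_-)\Big\}.
\ee
If the first entry is the larger one, the balanced seed approaches it by Eq.~\eqref{limit}.

For the second entry, take ${\bf G}=\mathbb I$. Let $\hat\rho_0$ be a product of identical two-mode squeezed vacua on $AA'$ and $BB'$, each with local covariance matrix $m\,\mathbb I$. This state is unchanged by transposition of $BB'$. It also has the same form in the combinations $(A\pm B)/\sqrt2$ and $(A'\pm B')/\sqrt2$.

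The matrix $\bm\Theta{\bf K}\bm\Theta$ exchanges $A$ and $B$, so it is diagonal in these combinations. The partially transposed final covariance matrix therefore splits into the two blocks
\be
\begin{pmatrix}(\tau_\pm m+y_\pm)\mathbb I&\sqrt{\tau_\pm(m^2-1)}\,{\bf Z}\\ \sqrt{\tau_\pm(m^2-1)}\,{\bf Z}&m\,\mathbb I\end{pmatrix},
\ee
where $\tau_\pm=\eta e^{\pm2z}$ and $y_\pm=y+fe^{\pm2z}$.

The two symplectic eigenvalues of each block have product $y_\pm m+\tau_\pm$ and difference $|(\tau_\pm-1)m+y_\pm|$. If $\tau_\pm\ne1$, the smaller one tends to $y_\pm/|1-\tau_\pm|=1/d_\pm$ as $m\to\infty$. If $\tau_\pm=1$, then $d_\pm=0$ and nothing is needed from that block. Hence the limit inferior of $\|\hat\rho^\Gamma\|_1$ is at least $\max(1,d_+)\max(1,d_-)$. Together with part (a), this proves part (b).

\subsection{Proof of Result 2(c)}

The conditions $d_\pm\le1$ are equivalent to
\begin{align}
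1-y&\le\eta(1+2\nB)e^{\pm2z},\nonumber\\
1+y&\ge\eta(1-2\nB)e^{\pm2z}.
\end{align}
Suppose that $1+2\nB\ge e^{2z}$. The first line holds because $1-y\le\eta$. The second holds because $1-2\nB\le2-e^{2z}\le e^{-2z}$ and $\eta<1$.

It follows that $\Lambda=\max(1,\tanh(2z)/y)$. By Eq.~\eqref{limit}, the balanced seed approaches this value without memories.

\section{Number-state seeds}\label{app:fock}

The expansion acts as $e^{z(\hat a_A^\dagger\hat a_B^\dagger-\hat a_A\hat a_B)}$. Up to an error of norm $O(z^2)$, it maps $|k,k\rangle$ to
\be
|k,k\rangle+z(k+1)|k+1,k+1\rangle-zk|k-1,k-1\rangle .
\ee
Pure loss maps $|l\rangle\langle l'|$ to a combination of the operators $|l-j\rangle\langle l'-j|$ with $j\ge0$. The coefficient of the $j=0$ term is $\eta^{(l+l')/2}$. Loss also does not increase the trace norm of the error.

In the final state, the populations of $|k+1,k\rangle$ and $|k,k+1\rangle$ are therefore $O(z^2)$, while
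\be
\langle k+1,k+1|\hat\rho|k,k\rangle=z(k+1)\eta^{2k+1}+O(z^2).
\ee
This last element equals $\langle k+1,k|\hat\rho^\Gamma|k,k+1\rangle$. With $|\psi\rangle=(|k+1,k\rangle-|k,k+1\rangle)/\sqrt2$, we obtain
\begin{align}
\|\hat\rho^\Gamma\|_1&\ge1-2\langle\psi|\hat\rho^\Gamma|\psi\rangle\nonumber\\
&=1+2z(k+1)\eta^{2k+1}+O(z^2).
\end{align}
This proves Eq.~\eqref{fock}.

Now put $x=\eta^2$, and choose $k$ with $k/(k+1)\le x\le(k+1)/(k+2)$. The function $(k+1)(1-x)x^k$ decreases on this interval. It is therefore at least $[(k+1)/(k+2)]^{k+1}\ge1/e$. Hence
\be
(k+1)\eta^{2k}\ge\frac1{e(1-\eta^2)}\ge\frac1{2e(1-\eta)} .
\ee

Finally, for $\nB=0$, $y=1-\eta$ and small $z$, Eq.~\eqref{Lambda} gives
\be
\Lambda=d_-=1+\frac{2\eta z}{1-\eta}+O(z^2).
\ee
Result~2(a) then gives the upper bound in Result~3.

\end{document}
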